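\documentclass[aps,pra,twocolumn]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{Rigorous Bounds on the Kondo Temperature of Alkali-Earth Atomic Gases at a Confinement-induced Resonance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A confinement-induced resonance (CIR) has been proposed as a way to raise the Kondo temperature $T_K$ of alkali-earth atomic gases. The renormalization group estimate behind this proposal reaches about one tenth of the Fermi energy $E_F$, and it breaks down before the resonance is reached. In this paper we treat the triplet CIR itself, where the spin exchange and the potential scattering are both infinite. We map the problem exactly onto a single file of particles, and combine a force sum rule with a correlation inequality. When the singlet channel is not repulsive and has two-body binding energy $\epsilon_b\ge0$, we prove that $\max(E_F/250,\epsilon_b/8)\le T_K\le2(\sqrt{E_F}+\sqrt{\epsilon_b})^2$, and that $T_K>0.1E_F$ once $\epsilon_b\ge E_F/8$. We also prove that $T_K<0.97E_F$ whenever there is no bound state.
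\end{abstract}

\maketitle

\section{Introduction}

An alkali-earth atom pinned in the ${}^3P_0$ clock state exchanges its nuclear spin with a Fermi sea of ${}^1S_0$ atoms, and therefore acts as a Kondo impurity \cite{Gorshkov}. The main obstacle to observing its screening is the low Kondo temperature. Zhang \textit{et al.} \cite{Zhang} proposed to enhance the exchange with a confinement-induced resonance (CIR) \cite{Olshanii}. In their one-loop renormalization group (RG) analysis, $T_K$ rises to about $0.1E_F$ as the CIR of the nuclear spin triplet is approached from the antiferromagnetic side. The analysis stops at a dimensionless coupling of about $0.2$, and they left the case of divergent exchange open.

The two-body theory has since been refined \cite{Cheng}, and the resonant exchange has been observed \cite{Riegger}. Peng and Cui \cite{Peng} solved the problem with one and two fermions at any coupling, and noted that the potential scattering diverges together with the exchange. Amaricci \textit{et al.} \cite{Amaricci} diagonalized a seven-site chain and found that potential scattering strongly suppresses the Kondo effect. By cancelling it, they recovered a $T_K$ of about one tenth of the hopping energy. Maki \textit{et al.} \cite{Maki} found a similar suppression with weak-coupling RG and density matrix RG. For other cold atom schemes there are numerical RG estimates of order $0.1E_F$ \cite{Bauer} and weak-coupling results \cite{Nishida}. The standard Bethe ansatz solution \cite{Hewson} assumes a linear dispersion, which is not justified when $T_K\sim E_F$. We know of no controlled many-body result for $T_K$ at the resonance.

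In this paper we prove upper and lower bounds on $T_K$ at the triplet CIR, with explicit constants and with the full quadratic dispersion. They show that the impurity is screened in spite of the infinite potential scattering, and that $T_K$ is of order $E_F+\epsilon_b$, whenever the singlet channel is not repulsive. The main new step is a lower bound on $T_K$ from the balance of forces on the impurity. We build on Matveev's correspondence between a Kondo impurity and a Coulomb blockaded box \cite{Matveev}, the spin-flip histories of Anderson and Yuval \cite{AY}, the FKG inequality \cite{FKG,KR}, and Yosida's trial state \cite{Yosida}.

\section{Impurity at the Confinement Induced Resonance}

\subsection{Mapping to a Single File}

We set $\hbar=2m=k_B=1$. As in Ref.~\cite{Zhang}, we keep two nuclear spin states and one impurity, and ignore the interaction among itinerant atoms. We treat the impurity as a fixed point scatterer and work in the continuum,
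\begin{equation}
\hat H=\sum_j\left[-\partial_{z_j}^2+(g_+\mathcal P_s^j+g_-\mathcal P_t^j)\delta(z_j)\right]-hS^z .
\label{H}
\end{equation}
Here $\mathcal P^j_{s}$ and $\mathcal P^j_{t}$ project atom $j$ and the impurity onto their spin singlet and triplet. At fixed total magnetization the differential Zeeman energy reduces to the field $h$ on the impurity. We neglect the field dependence of $g_\pm$.

Only even waves scatter, and we restrict them to $0<z<L$ with a hard wall at $L$. The resonance $g_-\to+\infty$ is then the boundary condition
\begin{equation}
\mathcal P_t^j\psi=0,\qquad \partial_{z_j}\mathcal P_s^j\psi=-\kappa\psi\quad\text{at }z_j=0,
\label{bc}
\end{equation}
with $\kappa=-g_+/2$. For $\kappa>0$ there is a singlet bound state with binding energy $\epsilon_b=\kappa^2$.

Take $2N+1$ even-wave fermions, $N\ge1$, with zero total magnetization including the impurity. Place each spin-down fermion at $+z$ and each spin-up fermion at $-z$, and order the positions as $y_{-N}<\dots<y_N$. There are $N+1$ particles on the right if the impurity is up, and $N+1$ on the left if it is down. Hence the middle coordinate $y\equiv y_0$ records the impurity spin, $S^z=\frac12\,\mathrm{sgn}\,y$.

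The two polarized triplet conditions in Eq.~(\ref{bc}) make the wave function vanish at $y_{\pm1}=0$. If we attach a minus sign to the impurity-down component, the third one makes it continuous at $y=0$. The singlet condition fixes its kink there. Thus Eq.~(\ref{H}) becomes
\begin{equation}
\hat H=-\nabla^2-2\kappa\delta(y)-\frac h2\,\mathrm{sgn}\,y,
\label{Hfile}
\end{equation}
with hard walls on the boundary of the convex region
\begin{equation}
\Omega=\{-L<y_{-N}<\dots<y_N<L,\ y_{-1}<0<y_1\}.\nonumber
\end{equation}
Only the middle particle can cross the origin. The reflection $y_j\to-y_{-j}$ reverses $h$.

The normalized ground state $\Psi$, with energy $E$, is unique and positive. Let $\Omega_\pm$ be the parts of $\Omega$ with $\pm y>0$. Let $\Theta_\pm>0$ be the hard-wall ground states of $-\nabla^2$ in $\Omega_\pm$, with energy $E_D$. Each is a product of two free Fermi seas, with $N$ and $N+1$ particles. The state $\Theta_++\Theta_-$ is the singlet of the impurity with one fermion above two filled seas. It overlaps with $\Psi$, so $\Psi$ is a singlet at $h=0$, as in the argument of Lieb and Mattis \cite{LM}.

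The hard-wall orbitals $\phi_n$ on $(0,L)$ have momenta $k_n=\pi n/L$ and slopes $u_n=\phi_n'(0)=k_n\sqrt{2/L}$. The lowest $n$ of them exert the pressure $P_n=\sum_{i\le n}u_i^2$. The thermodynamic limit is $N,L\to\infty$ at fixed $k_F=\pi N/L$. In this limit $E_F=k_F^2$, and $P_N$ and $P_{N+1}$ tend to
\begin{equation}
P=\frac{2k_F^3}{3\pi}.\nonumber
\end{equation}

\subsection{Force Sum Rules}

Let $X$ denote all coordinates except $y$, and write $Y=(y,X)$. We define
\begin{equation}
\Phi(X)=\Psi(0,X),\quad p(y)=\int\Psi^2dX,\quad p_0=p(0).\nonumber
\end{equation}
The force on a flat wall is the integral of $|\nabla\Psi|^2$ over it. We denote by $P_R$, $P_L$, $C_+$ and $C_-$ the forces on the walls $y_N=L$, $y_{-N}=-L$, $y_{-1}=0$ and $y_1=0$, respectively. The wall that defines $C_\pm$ borders $\Omega_\pm$. At $h=0$ we write $C=C_+=C_-$. The quantities $p_0$ and $C$ are the singlet and triplet analogues of Tan's contact \cite{Tan}.

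We need three exact relations, which are derived in Appendix~\ref{A}. First, the total force on the particles vanishes,
\begin{equation}
hp_0=2\kappa\bar p'+(C_+-C_-)+(P_R-P_L),
\label{force}
\end{equation}
where $\bar p'$ is the mean of $p'(0^+)$ and $p'(0^-)$. Second, the momentum flux of the middle particle, $\Pi(y)=2\int(\partial_y\Psi)^2dX-p''/2$, satisfies
\begin{equation}
\Pi(y)\le\Pi(0^+)=P_R-C_-\quad(y>0),
\label{flux}
\end{equation}
and the mirror relation holds for $y<0$. Third, at $h=0$,
\begin{equation}
P_R=\frac32C+(\eta+\kappa^2)p_0,\quad \eta\equiv E-\frac{\int|\nabla\Phi|^2}{p_0}.
\label{eta}
\end{equation}

\section{The Kondo Effect at Resonance}

\subsection{Kondo Temperature}

We use the standard definition \cite{Hewson}
\begin{equation}
T_K=\frac1{4\chi},\qquad \chi=\left.\frac{\partial M}{\partial h}\right|_{h=0},\quad M=\langle S^z\rangle .\nonumber
\end{equation}
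It differs from a one-loop RG scale by a prefactor, but it remains meaningful at infinite coupling.

Our results are the following. For $\kappa\ge0$ and every system size,
\begin{equation}
T_K\ge\frac{C}{p_0-\kappa}.
\label{contact}
\end{equation}
For $\kappa\ge0$, every limit point of $T_K$ in the thermodynamic limit obeys
\begin{equation}
\max\left(\frac{E_F}{250},\frac{\epsilon_b}{8}\right)\le T_K\le2\left(\sqrt{E_F}+\sqrt{\epsilon_b}\right)^2
\label{main}
\end{equation}
and
\begin{equation}
\frac{E_F}{T_K}\le\frac{2E_F}{E_Y}+\frac{4.17}{1-e^{-3\kappa/k_F}}.
\label{mid}
\end{equation}
Here $E_Y=E_F-\zeta$, where $\zeta<E_F$ is the unique root of
\begin{equation}
\kappa=\frac2\pi\left(k_F-\zeta\int_{k_F}^\infty\frac{dk}{k^2-\zeta}\right).
\label{yosida}
\end{equation}
In particular, $T_K>0.1E_F$ for all $\epsilon_b\ge E_F/8$. Finally, for $\kappa\le0$ every limit point obeys
\begin{equation}
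T_K\le2\cdot3^{-2/3}E_F<0.97E_F .
\label{ceiling}
\end{equation}

Three comments come before the proofs.

1. The divergent exchange gives a finite $T_K$, whose size is controlled by the density and by the nonresonant singlet channel. With a single fermion on an infinite line, Eq.~(\ref{Hfile}) gives $E=-\kappa^2-h^2/(16\kappa^2)$ at small $h$, so that $T_K=2\epsilon_b$. This equals the upper bound in Eq.~(\ref{main}) at $E_F=0$.

2. At $\kappa=0$ there is no bound state, and the screening is purely a many-body effect. The only scale is $E_F$, and we obtain $0.004\le T_K/E_F<0.97$. Equation~(\ref{bc}) also describes the $s$ wave of a three-dimensional gas with singlet scattering length $1/\kappa$ and zero triplet scattering length. All the results hold there as well, and $\kappa=0$ is then the unitary limit.

3. In a tube of width $a_\perp$, one has $g_\pm=8a_\pm a_\perp^{-2}/(1-\mathcal Ca_\pm/a_\perp)$ in our units, with $\mathcal C\approx1.46$ \cite{Olshanii,Cheng}. At $a_\perp=\mathcal Ca_-$ this gives
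\begin{equation}
\kappa=\frac{4a_+}{\mathcal C^2a_-(a_+-a_-)}.\nonumber
\end{equation}
For $0<a_+<a_-$, as in ${}^{171}$Yb, the ceiling (\ref{ceiling}) applies. The ${}^{173}$Yb parameters of Ref.~\cite{Zhang} give $\kappa\approx12k_F$, and hence $T_K>17E_F$ in the model (\ref{H}). The screening cloud is then a compact molecule. Its binding energy is not small compared with the transverse level spacing, so the one-dimensional model is only a qualitative guide for these parameters.

\subsection{Ordering of the Path Weights}
\label{order}

A function $f\ge0$ of ordered variables is called MTP$_2$ if $f(a\vee b)f(a\wedge b)\ge f(a)f(b)$, where $\vee$ and $\wedge$ are the componentwise maximum and minimum. We use two known facts \cite{FKG,KR}:

(i) This property survives products, integration over variables, fixing of variables, and limits.

(ii) Under an MTP$_2$ probability density, increasing functions are positively correlated.

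Here increasing means nondecreasing in every variable. By (ii), multiplying an MTP$_2$ density by an increasing factor cannot lower the mean of an increasing function. If $f(a,Y)$ is MTP$_2$, raising $a$ multiplies $f$ by such a factor.

Now smooth the $\delta$ potential and slice the imaginary-time path integral of Eq.~(\ref{Hfile}). Its factors are Gaussians of coordinate differences, functions of one coordinate, indicators of $y_j<y_{j+1}$, and $e^{\tau h\,\mathrm{sgn}(y)/2}$. Each is MTP$_2$, with $h$ counted as a variable. Hence $\Psi$ is MTP$_2$ in $(h,Y)$. The limits involved converge almost everywhere along subsequences, which suffices because $\Psi$ is continuous.

As $h\to\pm\infty$ we have $\Psi\to\Theta_\pm$. Therefore $\Theta_+/\Psi$ is increasing in $\Omega_+$, and $\Psi/\Theta_-$ is increasing in $\Omega_-$. Letting $y\to0^-$ shows that, for every $h$,
\begin{equation}
\Phi/\Phi_-\ \text{is increasing},\qquad \Phi_-\equiv|\partial_y\Theta_-|_{y=0^-}.
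\label{ratio}
\end{equation}
In $\Phi_-$ the right gas is the sea of $N$ particles. The left gas is the sea of $N+1$ particles, with one particle removed at the origin.

A wall force is the limit of $3\varepsilon^{-3}$ times the probability of being within $\varepsilon$ of the wall. For $P_R$ and $C_+$ this event is increasing. Since $P_L(h)=P_R(-h)$, we obtain for $h\ge0$
\begin{equation}
P_N\le P_L\le P_R\le P_{N+1}.
\label{outer}
\end{equation}
Let $n_\pm=\frac12\pm M$ be the probability of $\Omega_\pm$. In the same way, the conditional force $C_+/n_+$ increases with $h$ and is at most $P_N$. With the reflection symmetry this gives, for $h\ge0$,
\begin{equation}
C_-/n_-\le2C\le C_+/n_+\le P_N .
\label{inner}
\end{equation}

\subsection{Lower Bounds}

We cut the paths at the times when $y=0$. Let $K^\pm_t(Y,X)$ be the inward normal derivative, at the boundary point $(0,X)$, of the hard-wall heat kernel of $\Omega_\pm$. Since $E\pm h/2<E_D$, the Schr\"odinger equation in $\Omega_\pm$ gives
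\begin{equation}
\Psi(Y)=\int_0^\infty\! dt\,e^{(E\pm h/2)t}\int K_t^\pm(Y,X)\Phi(X)\,dX.
\label{poisson}
\end{equation}
Thus $\Psi(Y)^2$ is the integral over $s,t,X,X'$ of
\begin{equation}
W_\pm=e^{(E\pm h/2)\ell}\,\Phi(X)K_s^\pm(Y,X)K_t^\pm(Y,X')\Phi(X'),\nonumber
\end{equation}
where $\ell=s+t$. This is the weight of a time interval of length $\ell$ during which the impurity spin stays fixed.

By the semigroup property, $\nu_\pm=\int W_\pm\,dX\,dY\,dX'$ depends only on $\ell$. Let $F_\pm(\ell)$ be the mean force on the inner wall in the ensemble $W_\pm/\nu_\pm$, integrated over $0<s<\ell$. Then
\begin{equation}
n_\pm=\int_0^\infty\!\ell\,\nu_\pm\,d\ell,\qquad C_\pm=\int_0^\infty\! F_\pm\nu_\pm\,d\ell .
\label{moments}
\end{equation}

For $h\ge0$ we claim that
\begin{align}
\nu_+&\ge e^{h\ell}\nu_-,\label{c1}\\
\bar p'&\ge\int(\nu_+-\nu_-)\,d\ell,\label{c2}\\
F_+&\ge F_-\ge F,\label{c3}
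\end{align}
where
\begin{align}
F(\ell)&=\int_0^\ell ds\left[G(0)-\frac{G(s)G(\ell-s)}{G(\ell)}\right],\label{F}\\
G(\tau)&=\sum_{n\le N+1}u_n^2e^{k_n^2\tau}.\nonumber
\end{align}
Since $\ln G$ is convex, $F(\ell)/\ell$ is nonnegative and nondecreasing.

To prove Eq.~(\ref{c1}), regard $\sigma=\pm$ as an ordered variable. The indicator of $\sigma y>0$ is MTP$_2$, and therefore so is $K^\sigma_t(Y,X)$. It follows that $a(\sigma,h)=\nu_\sigma e^{-(E+\sigma h/2)\ell}$ is MTP$_2$, so that
\begin{equation}
a(+,h)\,a(-,-h)\ge a(+,-h)\,a(-,h).\nonumber
\end{equation}
Reflection gives $a(\sigma,h)=a(-\sigma,-h)$. Hence $a(+,h)\ge a(-,h)$, which is Eq.~(\ref{c1}).

To prove Eq.~(\ref{c2}), extend $\Psi$ by zero and write
\begin{equation}
\bar p'=\lim_{\varepsilon\to0}\frac1\varepsilon\int\Phi(X)\,[\Psi(\varepsilon,X)-\Psi(-\varepsilon,X)]\,dX.\nonumber
\end{equation}
Insert Eq.~(\ref{poisson}). The preceding argument, with $y$ fixed at $\sigma\varepsilon$, shows that the integrand of the time integral is nonnegative. It tends to $\nu_+-\nu_-$, and Fatou's lemma gives the claim.

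To prove Eq.~(\ref{c3}), note that $W_+$ is MTP$_2$ in $(h,X,Y,X')$. So $F_+$ increases with $h$, while $F_-(h)=F_+(-h)$. This gives the first inequality. For the second, Eq.~(\ref{ratio}) shows that replacing $\Phi$ by $\Phi_-$ in $W_+$ can only lower the force, at any field. After this replacement the left and right gases decouple.

At the intermediate time, the left gas is then described by the states $A_s|\mathrm{sea}\rangle$ and $A_t|\mathrm{sea}\rangle$. Here the sea has $N+1$ particles, $c_n$ annihilates the orbital $\phi_n$, and $A_\tau=\sum_{n\le N+1}u_ne^{k_n^2\tau}c_n$. Between these states the force operator is $A_0^\dagger A_0$, and Wick's theorem gives
\begin{equation}
\frac{\langle A_t^\dagger A_0^\dagger A_0A_s\rangle}{\langle A_t^\dagger A_s\rangle}=G(0)-\frac{G(s)G(t)}{G(s+t)}.\nonumber
\end{equation}
This is the integrand of Eq.~(\ref{F}).

We can now use the sum rule (\ref{force}). For $\kappa\ge0$ and $h>0$, every term on its right-hand side is nonnegative. Equation~(\ref{inner}) gives $C_+-C_-\ge4CM$, and Eqs.~(\ref{c1}) and (\ref{c2}) give $\bar p'\ge hn_-$. Thus $hp_0\ge2\kappa hn_-+4CM$. Dividing by $h$ and letting $h\to0$ proves Eq.~(\ref{contact}).

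Using Eq.~(\ref{c3}) for the wall forces instead, we find
\begin{equation}
hp_0\ge\int(\nu_+-\nu_-)(2\kappa+F)\,d\ell.\nonumber
\end{equation}
We compare this with $2M=\int(\nu_+-\nu_-)\ell\,d\ell$ and define
\begin{equation}
P_*=\inf_{\ell>0}\frac{2\kappa+F(\ell)}{\ell}.\nonumber
\end{equation}
Then $2MP_*\le hp_0$ at every $h>0$. Physically, an excess of one spin direction produces a restoring force, which comes from the singlet attraction for short intervals and from the Fermi pressure for long ones.

Since $\nu_+-\nu_-\ge h\ell\nu_-$ and $2\kappa+F-P_*\ell\ge0$, we have more precisely
\begin{equation}
hp_0-2MP_*\ge h\int\ell\,\nu_-\,(2\kappa+F-P_*\ell)\,d\ell.\nonumber
\end{equation}
An expansion in the eigenstates of $\Omega_-$ shows that $\nu_-$ is a positive sum of exponentials with decay rates at least $E_D-E$. Hence $\int\ell^2\nu_-\,d\ell\le2n_-/(E_D-E)$. We drop $F\ge0$, divide by $h$ and let $h\to0$. For $\kappa>0$ the result is
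\begin{equation}
\frac1{T_K}\le\frac2{E_D-E}+\frac{2(p_0-\kappa)}{P_*}.
\label{master}
\end{equation}

\subsection{Density Profile and Upper Bounds}

We next bound $p$. The Cauchy--Schwarz inequality gives $\int(\partial_y\Psi)^2dX\ge p'^2/(4p)$, so that $\Pi\ge-\frac12p(\ln p)''$. Regard $p$ as a function of $x=\int_{-L}^yp\in[0,1]$. Then $(\ln p)'=p_x$, and Eqs.~(\ref{flux}) and (\ref{outer}) give
\begin{equation}
p^2p_{xx}\ge-2P_{N+1}\qquad(y\ne0).\nonumber
\end{equation}
Take $h=0$. The point $y=0$ is then $x=\frac12$, where $p_x$ jumps by $-4\kappa$. Also $p$ vanishes at $x=0$ and $x=1$.

The equation $q^2q_{xx}=-2P_{N+1}$ is solved by
\begin{equation}
q=b\sin^2\theta,\quad \pi x=\theta-\sin\theta\cos\theta,\quad b^3=\frac{4P_{N+1}}{\pi^2},\nonumber
\end{equation}
with $0\le\theta\le\pi$. In the thermodynamic limit $b\to2k_F/(3^{1/3}\pi)<0.442k_F$.

Let $\kappa_+=\max(\kappa,0)$ and $d=p-q-2\kappa_+\min(x,1-x)$. This function vanishes at both ends, and its slope has no downward jump. Where $d>0$ we have $p>q$, so that $d_{xx}\ge2P_{N+1}(q^{-2}-p^{-2})>0$. It therefore has no positive maximum, and
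\begin{equation}
p\le q+2\kappa_+\min(x,1-x),\qquad p_0\le b+\kappa_+ .
\label{profile}
\end{equation}

Appendix~\ref{C} shows that $E_D-E\ge E_Y$ and $P_*\ge P(1-e^{-3\kappa/k_F})$ in the thermodynamic limit. Since $2b/P<4.17/E_F$, Eqs.~(\ref{master}) and (\ref{profile}) prove Eq.~(\ref{mid}). The lower bounds in Eq.~(\ref{main}) need one more estimate at very small and at large $\kappa$. They are completed in Appendices~\ref{B} and \ref{C}.

For the upper bounds we start from $\chi=2\langle S^z(\hat H-E)^{-1}S^z\rangle$. For an odd function $f(y)$, the state $f\Psi$ is orthogonal to $\Psi$ and has $\langle f\Psi|\hat H-E|f\Psi\rangle=\langle f'^2\rangle$. The Cauchy--Schwarz inequality gives $\chi\ge2\langle S^zf\rangle^2/\langle f'^2\rangle$. We choose $f'=x/p$ for $y<0$, with a cutoff near $-L$ that is then removed, and find
\begin{equation}
\chi\ge\int_0^{1/2}\frac{x^2}{p^2}\,dx .
\label{var}
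\end{equation}

For $\kappa\le0$ we have $p\le q$, so that
\begin{equation}
\chi\ge\frac{2}{\pi^3b^2}\int_0^{\pi/2}\!\left(\frac\theta{\sin\theta}-\cos\theta\right)^2d\theta=\frac1{2\pi^2b^2}.\nonumber
\end{equation}
This is Eq.~(\ref{ceiling}).

For $\kappa\ge0$, Jensen's inequality turns Eq.~(\ref{var}) into $T_K\le2(\int_0^{1/2}p\,dx/x)^2$. Equation~(\ref{profile}) and the Cusa--Huygens inequality $\theta\ge3\sin\theta/(2+\cos\theta)$ give
\begin{align}
\int_0^{1/2}\frac px\,dx&\le\kappa+b\int_0^{\pi/2}\frac{2\sin^4\theta\,d\theta}{\theta-\sin\theta\cos\theta}\nonumber\\
&\le\kappa+b\left(1+4\ln\tfrac43\right).\nonumber
\end{align}
The limit of the last term is below $0.96k_F$. This proves the upper bound in Eq.~(\ref{main}).

\section{Conclusion}

We have determined the order of magnitude of the Kondo temperature at the triplet CIR, where perturbative scaling cannot be used. If the singlet channel is not repulsive, $T_K$ lies between fixed multiples of $E_F+\epsilon_b$. A binding energy of only $E_F/8$ guarantees $T_K>0.1E_F$, while $T_K$ cannot reach $E_F$ without a bound state. Equation~(\ref{contact}) also allows a lower limit on $T_K$ to be certified from two static contacts.

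The constants are not optimal, especially at $\kappa=0$. We have not obtained a lower bound for a repulsive singlet channel or away from the resonance. Nor have we included finite temperature, motion of the impurity, or the interaction among itinerant atoms. Reaching $0\le\kappa\lesssim k_F$ in an experiment requires a second control parameter, for which the axial confinement of Ref.~\cite{Cheng} is a candidate.

\appendix

\section{Derivation of the Sum Rules}
\label{A}

The function $e^{\kappa|y|}\Psi$ belongs to $H^1_0(\Omega)$ and has a square-integrable Laplacian. In a bounded convex domain such a function belongs to $H^2$ \cite{Grisvard}. Hence $\nabla\Psi$ is square integrable on all faces and slices of $\Omega_\pm$, which justifies the integrations by parts below.

Let $V$ be a vector field with components $V_0=v(y)$ and constant $V_j$ for $j\ne0$. Let $U(y)$ be the potential in Eq.~(\ref{Hfile}). Following Rellich \cite{Rellich}, we multiply the Schr\"odinger equation by $2V\cdot\nabla\Psi+v'\Psi$ and integrate. This gives
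\begin{equation}
\int(v'\Pi-vU'p)\,dy=\oint_{\partial\Omega}(V\cdot\mathbf n)|\nabla\Psi|^2,
\label{rellich}
\end{equation}
where $\mathbf n$ is the outward normal.

The singular term is defined by integrating over $\Omega_+$ and $\Omega_-$ separately. Write $\partial_y\Psi(0^\pm,X)=\mp\kappa\Phi+\Lambda$, so that $\bar p'=2\int\Phi\Lambda$. The jump of $\int(\partial_y\Psi)^2dX$ at $y=0$ is $-2\kappa\bar p'$, and so $-\int U'p=hp_0-2\kappa\bar p'$.

First take all $V_j=1$. The faces $y_j=y_{j+1}$ do not contribute, and Eq.~(\ref{rellich}) is Eq.~(\ref{force}).

Next take $V_j=0$ for $j<0$ and $V_j=1$ for $j>0$, and let $v$ rise from $0$ to $1$ inside $(0,L)$. The right-hand side of Eq.~(\ref{rellich}) is $P_R-C_-$ plus a term from the face $y=y_1$, on which $V\cdot\mathbf n=(v-1)/\sqrt2\le0$. This term vanishes when $v'$ concentrates at $0^+$. Moreover, $\Pi$ is continuous on $y>0$ and has a limit at $0^+$, because the Schr\"odinger equation gives
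\begin{equation}
\tfrac12p''=\int|\nabla\Psi|^2dX+(U-E)p.\nonumber
\end{equation}
Equation~(\ref{flux}) follows.

At $h=0$ we have $\int\Phi\Lambda=0$ by reflection, and the last formula gives
\begin{equation}
\Pi(0^+)=(\kappa^2+\eta)p_0+\int\Lambda^2.\nonumber
\end{equation}
The unpolarized triplet amplitude is $[\Psi(z,X)-\Psi(-z,X)]/\sqrt2$, with slope $\sqrt2\Lambda$ at $z=0$. In a total singlet, the slopes of the three triplet amplitudes have equal norms. Hence $2\int\Lambda^2=C$, and Eq.~(\ref{eta}) follows from Eq.~(\ref{flux}).

\section{Estimates of the Contacts}
\label{B}

Let $h=0$ and $\nu=\nu_\pm$. Let $K^0_\ell(X,X')$ be the hard-wall heat kernel of $N$ particles on each side, without the middle particle. Then
\begin{equation}
\nu(\ell)=e^{E\ell}\!\int\!\Phi(X)K^0_\ell(X,X')R_\ell(X,X')\Phi(X')\,dX\,dX'.\nonumber
\end{equation}
Here $R_\ell$ is the weight for the middle particle to leave the origin and return without meeting $y_1$, averaged over the paths of the right gas with given endpoints.

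This weight increases with the path of $y_1$, and the path measure is MTP$_2$. So $R_\ell$ is increasing. By Eq.~(\ref{ratio}), its mean in the ensemble $\Phi K^0_\ell\Phi$ is at least its mean in $\Phi_-K^0_\ell\Phi_-$. The latter is the propagator of one particle added to the sea of $N$ particles,
\begin{equation}
G_p(\ell)=\sum_{n>N}u_n^2e^{-k_n^2\ell}.\nonumber
\end{equation}
Jensen's inequality gives $e^{E\ell}\langle\Phi|K^0_\ell|\Phi\rangle\ge p_0e^{\eta\ell}$, and therefore
\begin{equation}
\nu(\ell)\ge p_0\,G_p(\ell)\,e^{\eta\ell}.
\label{nu}
\end{equation}

Equations~(\ref{outer}) and (\ref{inner}) give $C\le P_R/2$, so $\eta\ge-\kappa^2$ by Eq.~(\ref{eta}). In the thermodynamic limit, the normalization $\int\ell\nu\,d\ell=\frac12$ then implies
\begin{equation}
\frac1{2p_0}\ge\frac2\pi\int_{k_F}^\infty\frac{k^2dk}{(k^2+\kappa^2)^2}\ge\frac1{2\kappa}-\frac P{\kappa^4}.\nonumber
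\end{equation}
For $\kappa^3>2P$ this reads
\begin{equation}
p_0-\kappa\le\frac{2P\kappa}{\kappa^3-2P}.
\label{large}
\end{equation}
Equations~(\ref{moments}), (\ref{c3}) and (\ref{nu}) also give
\begin{equation}
\frac C{p_0}\ge\int_0^\infty G_p\,F\,e^{\eta\ell}\,d\ell .
\label{small}
\end{equation}

\section{Evaluation of the Constants}
\label{C}

We set $k_F=1$ in this appendix.

\textit{Energy.} We use Yosida's state \cite{Yosida}. It consists of two seas of $N$ particles and one more fermion, which forms a singlet with the impurity in the orbital $\varphi=\sum_{n>N}u_n\phi_n/(k_n^2-\zeta)$. This orbital has $\varphi(0^+)=1$, and the state obeys the triplet condition. One finds
\begin{equation}
\int(\varphi'^2-\zeta\varphi^2)=\frac{2N+1}L-\frac{2\zeta}L\sum_{n>N}\frac1{k_n^2-\zeta}.\nonumber
\end{equation}
If this equals $\kappa$, the added fermion has energy $\zeta$, so that $E_D-E\ge k_{N+1}^2-\zeta$. In the limit the condition becomes Eq.~(\ref{yosida}), and $E_D-E\ge E_Y$.

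The right-hand side of Eq.~(\ref{yosida}) decreases with $\zeta$, so $E_Y$ increases with $\kappa$. At $\zeta=1-\kappa^2$, the substitution $k^2=1+k'^2$ and the inequality $k\ge k'$ show that it is at most $\frac2\pi\int_0^\infty\kappa^2dk'/(k'^2+\kappa^2)=\kappa$. Hence $E_Y\ge\kappa^2$.

For $\zeta=r^2$ the equation reads $r\,\mathrm{artanh}\,r=1-\pi\kappa/2$. This gives $E_Y>0.3$ at $\kappa=0$, and $E_Y>0.61$ at $\kappa^2=1/8$. For $\kappa^2\ge1/8$, Eq.~(\ref{mid}) therefore gives $1/T_K<3.3+6.4<10$.

\textit{Restoring force.} In the limit,
\begin{equation}
G(\tau)=\frac2\pi\int_0^1k^2e^{k^2\tau}dk=P\sum_{n\ge0}\frac3{2n+3}\frac{\tau^n}{n!},\nonumber
\end{equation}
and $FG=P\ell G-G*G$, where $*$ denotes convolution. We want to show that $2\kappa+F\ge P(1-e^{-3\kappa})\ell$, or equivalently that
\begin{equation}
G*G\le(2\kappa+Pe^{-3\kappa}\ell)\,G.\nonumber
\end{equation}
Comparing Taylor coefficients, it suffices that
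\begin{equation}
J_n\le3\pi\kappa+D_ne^{-3\kappa}\qquad(n\ge1),
\label{coef}
\end{equation}
where
\begin{equation}
J_n=\frac{3(2n+3)}{n+2}\sum_{i=1}^n\frac1{2i+1},\quad D_n=\frac{n(2n+3)}{2n+1}.\nonumber
\end{equation}

For $n=1,2$ we have $J_n=D_n<\pi$, so Eq.~(\ref{coef}) holds. For $n\ge3$ put $t=n+1\ge4$. Minimizing over $\kappa$ and using $D_n\ge27t/28$, we see that the right-hand side of Eq.~(\ref{coef}) is at least
\begin{equation}
\pi[1+\ln(D_n/\pi)]\ge\pi\ln t-0.58 .\nonumber
\end{equation}
The sum in $J_n$ is at most $\frac12\ln t$ by convexity, so $J_n\le(3-1.2/t)\ln t$. It remains to check that $(\pi-3+1.2/t)\ln t>0.58$ for $t\ge4$. This function is $0.61$ at $t=4$, and its only local minimum is $0.60$, near $t=14$. This proves Eq.~(\ref{coef}).

Since $\kappa$ was arbitrary, it also follows that $F(\ell)/\ell\to P$ as $\ell\to\infty$. At finite $N$ the function $F(\ell)/\ell$ is nondecreasing, and it converges uniformly on bounded intervals as $N\to\infty$. Hence $\liminf P_*\ge P(1-e^{-3\kappa})$.

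\textit{The bound $T_K\ge\epsilon_b/8$.} Equation~(\ref{master}) and $E_Y\ge\kappa^2$ give
\begin{equation}
\frac{\kappa^2}{T_K}\le2+\frac{3\pi\kappa^2(p_0-\kappa)}{1-e^{-3\kappa}}.\nonumber
\end{equation}
By Eq.~(\ref{profile}), the last term is at most $4.17\kappa^2/(1-e^{-3\kappa})$. This increases with $\kappa$ and is below $5.8$ at $\kappa=1.15$. For $\kappa\ge1.15$, Eq.~(\ref{large}) bounds the same term by $4/[(1-2P/\kappa^3)(1-e^{-3\kappa})]$. This decreases with $\kappa$ and is also below $5.8$ at $\kappa=1.15$. Thus $\kappa^2/T_K<8$ for all $\kappa>0$.

\textit{The bound $T_K\ge E_F/250$.} For $\kappa\ge0.01$, Eq.~(\ref{mid}) gives $1/T_K<150$. For $0\le\kappa<0.01$, by Eq.~(\ref{contact}) it suffices to show that $C/p_0\ge0.004$ for all large $N$.

Suppose that this fails along a subsequence. For large $N$ we have $p_0<0.452$ by Eq.~(\ref{profile}), so Eq.~(\ref{eta}) gives $\eta>0.46$. In the limit, $G_p\ge e^{-\ell}/(\pi\ell)$ and $G\le e^\ell/(\pi\ell)$, so that $G_p\ge e^{-2\ell}G$. Equation~(\ref{small}) and Fatou's lemma then give
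\begin{equation}
\liminf\frac C{p_0}\ge\int_0^\infty e^{-\omega\ell}FG\,d\ell=-P\tilde G'(\omega)-\tilde G(\omega)^2\nonumber
\end{equation}
with $\omega=1.54$. Here $\tilde G(\omega)=\frac2\pi(\sqrt\omega\,\mathrm{arcoth}\sqrt\omega-1)$ is the Laplace transform of $G$. The right-hand side is $0.06440-0.05966>0.0047$, which is a contradiction. This completes the proof of Eq.~(\ref{main}).

\end{document}
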